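\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fc}{\mathcal F_c}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bz}{\mathbf z}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cut}[1]{\|#1\|_{\square^*}}

\begin{document}

\title{A short proof of the LDP for tensor forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
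Malekian, Bhattacharya, Deb and Mukherjee proved a large deviation principle
(LDP) for tensor forms in i.i.d.\ colors whose tensors converge in the Cut$^*$
norm, and computed the limiting free energy. We give a short, self-contained
proof of their theorem under the same hypotheses. The Cut$^*$ norm is handled by
observing that a polynomial of fixed degree which is small on the unit cube has
small coefficients. The LDP and the free energy then both follow from one
multinomial count and weak compactness in $L^2$. No theorem from large deviation
theory or graph limit theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $c,v\ge2$, a function $\phi:[c]^v\to\R$, and a probability vector
$\mu=(\mu_1,\ldots,\mu_c)$ with positive entries. Color the elements of
$[n]=\{1,\ldots,n\}$ independently according to $\mu$, and call the coloring
$\bX=(X_1,\ldots,X_n)$. A $v$-tensor $Q_n:[n]^v\to\R$ is \emph{symmetric} if
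permuting its arguments does not change its value, and \emph{zero-diagonal} if it
vanishes whenever two arguments agree. Its \emph{tensor form} is
\begin{equation}\label{eq:form}
N_n(Q_n,\phi,\bX):=\frac1{n^v}\sum_{i_1,\ldots,i_v=1}^n
Q_n(i_1,\ldots,i_v)\,\phi(X_{i_1},\ldots,X_{i_v}).
\end{equation}

For $v=2$, large deviations and free energies along convergent sparse graph
sequences were studied by Borgs, Chayes, Cohn and Zhao \cite{BCCZ}.
Bhattacharya, Deb and Mukherjee \cite{BDM} treated tensors obtained by
multiplying the entries of a matrix along the edges of a fixed graph, with colors
in a Polish space. General tensors are covered by the main theorem of Malekian,
Bhattacharya, Deb and Mukherjee \cite{MBDM}, restated here as
Theorem~\ref{thm:main}.

The proof in \cite{MBDM}, which is the only earlier one we know, has two
substantial inputs. The first is the equivalence of the Cut$^*$ norm with the
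``bad'' cut norm. This is proved for finite tensors by splitting sets into atoms,
random labeling and inclusion--exclusion. It is then transferred to integrable
kernels by a rounding lemma, martingale convergence and the removal of diagonal
cubes. The second input is an LDP for empirical measures on $[0,1]\times[c]$,
imported from \cite[Lemma 2.1]{BDM}. The two are combined through exponential
equivalence, the contraction principle and Varadhan's lemma. The proof below
needs neither input, and none of these three tools.

Two standard instances of \eqref{eq:form} may be kept in mind.

\begin{ex}
For $v=2$ and $\phi(r,s)=\mathbf 1_{\{r=s\}}$, the tensor form is the energy of a
Potts model with couplings $Q_n$.
\end{ex}

\begin{ex}
If $Q_n$ is a multiple of the adjacency tensor of a $v$-uniform hypergraph and
$\phi(r_1,\ldots,r_v)=\mathbf 1_{\{r_1=\cdots=r_v\}}$, the tensor form is
proportional to the number of monochromatic hyperedges.
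\end{ex}

\paragraph{\textbf{Main Contributions}}
The theorem is due to \cite{MBDM}. We shorten its proof in two ways.
\begin{itemize}
\item[(i)] We bound the tensor form directly by the Cut$^*$ norm
(Lemma~\ref{lem:cut}). The form is a fixed linear combination of the coefficients
of a polynomial in $c$ variables, and the Cut$^*$ norm bounds that polynomial on
$[0,1]^c$. This replaces the whole combinatorial comparison of the two cut norms.
\item[(ii)] We sort colorings by their color frequencies in blocks of length
about $\sqrt n$. There are only $e^{o(n)}$ classes, and their probabilities are
explicit. This gives one two-sided estimate, \eqref{eq:sandwich}, from which we
read off both LDP bounds, the free energy and the existence of a maximizer.
\end{itemize}

The ingredients are classical. The count in (ii) is the method of types
\cite[Section 2.1.1]{DZ}. Applying it block by block is the coarse-graining of
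statistical mechanics; see \cite{LP,EE}, and \cite{BET,EHT} for general large
deviation results of this kind. Testing against semicontinuous functions is
modeled on the two halves of Varadhan's lemma \cite[Section 4.3]{DZ}. The
argument in (i) is a form of polarization; see \cite{Thomas} for the version with
derivatives and \cite{Janson} for polarization with positive elements. From
\cite{BDM,MBDM} we keep the plan of encoding a coloring as a step function,
replacing the tensor uniformly by its limit, and obtaining continuity by
approximation in $L^1$.

\section{Main Results}

All subsets of $[0,1]$ and all functions on it are taken to be measurable. We use
the conventions $0\log0=0$, $\log 0=-\infty$, $e^{-\infty}=0$ and
$\inf\emptyset=\infty$.

\begin{defn}[Hypergraphons and the Cut$^*$ norm]
Write $\mathcal W_v$ for the symmetric real functions in $L^1([0,1]^v)$. For
$W\in\mathcal W_v$, put
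\[
\cut{W}:=\sup_{S\subseteq[0,1]}\Big|\int_{S^v}W\Big|.
\]
A symmetric $v$-tensor $Q_n$ is represented in $\mathcal W_v$ by the step
function
$W_{Q_n}(u_1,\ldots,u_v):=Q_n(\lceil nu_1\rceil,\ldots,\lceil nu_v\rceil)$,
which is defined almost everywhere.
\end{defn}

\begin{defn}[Energy and entropy]
Let $\Fc$ consist of the maps $\ff=(f_1,\ldots,f_c)$ from $[0,1]$ to the
probability vectors in $\R^c$, identified when they agree almost everywhere. For
$W\in L^1([0,1]^v)$ and bounded real functions $g_1,\ldots,g_v$ on $[0,1]$, write
\[
W[g_1,\ldots,g_v]:=\int_{[0,1]^v}W(u_1,\ldots,u_v)\prod_{a=1}^v g_a(u_a)\,du_a .
\]
The energy and the relative entropy of $\ff\in\Fc$ are
\[
G_{W,\phi}(\ff):=\sum_{r_1,\ldots,r_v\in[c]}\phi(r_1,\ldots,r_v)\,
W[f_{r_1},\ldots,f_{r_v}],
\qquad
H(\ff):=\int_0^1\sum_{r=1}^c f_r(u)\log\frac{f_r(u)}{\mu_r}\,du .
\]
\end{defn}

The energy is linear in $W$, and $H\ge0$ by Jensen's inequality. The next bound
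is all we need to know about the Cut$^*$ norm.

\begin{lmm}\label{lem:cut}
There is a finite constant $C=C(c,v,\phi)$ such that
$|G_{W,\phi}(\ff)|\le C\cut{W}$ for all $W\in\mathcal W_v$ and $\ff\in\Fc$.
\end{lmm}

\begin{thm}[{\cite[Theorem 2.2]{MBDM}}]\label{thm:main}
Let $Q_n$ be symmetric $v$-tensors with $\cut{W_{Q_n}-W_\infty}\to0$ for some
$W_\infty\in\mathcal W_v$, and write $N_n(\bX):=N_n(Q_n,\phi,\bX)$.
\begin{itemize}
\item[(i)] The variables $N_n(\bX)$ obey an LDP at speed $n$ whose good rate
function is
\[
J(t):=\inf\{H(\ff):\ \ff\in\Fc,\ G_{W_\infty,\phi}(\ff)=t\}.
\]
That is, $\{J\le a\}$ is compact for each $a\in\R$, and every Borel set
$A\subseteq\R$ satisfies
\[
-\inf_{A^\circ}J\le\liminf_{n\to\infty}\frac1n\log\P(N_n(\bX)\in A)
\le\limsup_{n\to\infty}\frac1n\log\P(N_n(\bX)\in A)\le-\inf_{\overline A}J .
\]
\item[(ii)] For each $\beta\in\R$,
\[
\lim_{n\to\infty}\frac1n\log\E\, e^{n\beta N_n(\bX)}
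=\sup_{\ff\in\Fc}\{\beta G_{W_\infty,\phi}(\ff)-H(\ff)\},
\]
and the supremum is attained.
\end{itemize}
\end{thm}

The statement in \cite{MBDM} also asks that $Q_n$ be zero-diagonal. We will not
use this.

\begin{remark}
Although we do not need it, the norm equivalence \cite[Lemma 2.1]{MBDM} is a
special case of Lemma~\ref{lem:cut}. Use $\{0,1\}^v$ as the set of colors, and
let $\phi(r_1,\ldots,r_v)=\prod_a r_a(a)$. Given
$S_1,\ldots,S_v\subseteq[0,1]$, let $f_r$ be the indicator of the set on which
$(\mathbf 1_{S_1},\ldots,\mathbf 1_{S_v})=r$. Then
$G_{W,\phi}(\ff)=\int_{S_1\times\cdots\times S_v}W$, and $C$ depends only on $v$.
\end{remark}

\section{Proofs}

\subsection{Proof of Main Results}

We regard $\Fc$ as a subset of the Hilbert space $L^2:=L^2([0,1];\R^c)$, and
write $\wto$ for weak convergence. Beyond basic integration theory, we use one
textbook fact \cite[Theorems 3.7 and 3.18]{Brezis}:
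\begin{itemize}
\item[(WC)] Every sequence in a bounded, closed, convex subset of a Hilbert space
has a subsequence converging weakly to a point of that subset.
\end{itemize}
In particular, (WC) applies to $\Fc$.

Encode a coloring $\bx\in[c]^n$ by $\ff^{\bx}\in\Fc$, where
$f^{\bx}_r(u):=\mathbf 1\{x_{\lceil nu\rceil}=r\}$. Directly from the
definitions,
\begin{equation}\label{eq:encode}
N_n(\bx)=G_{W_{Q_n},\phi}(\ff^{\bx}).
\end{equation}
Put $k:=\lfloor\sqrt n\rfloor$, and split $[n]$ into $k$ blocks
$B_1,\ldots,B_k$ of consecutive integers whose sizes $m_1,\ldots,m_k$ differ by
at most one. Then $m_j\ge k$, and the interval
$I_j:=\bigcup_{i\in B_j}(\frac{i-1}n,\frac in]$ has length $m_j/n\le2/k$. Let
$P_n$ be the orthogonal projection of $L^2$ which replaces a function by its
average on each $I_j$. The \emph{type} of $\bx$ is
\[
\tau(\bx):=P_n\ff^{\bx}\in\Fc .
\]
Its value on $I_j$ is the vector of color frequencies in $B_j$. Let $\Tn$ be the
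set of types of colorings in $[c]^n$.

The next two lemmas, and Lemma~\ref{lem:cut}, are proved in
Section~\ref{sec:aux}.

\begin{lmm}[Continuity]\label{lem:cont}
Suppose $\ff^n\wto\ff$ in $\Fc$.
\begin{itemize}
\item[(i)] $G_{W,\phi}(\ff^n)\to G_{W,\phi}(\ff)$ for every
$W\in L^1([0,1]^v)$ and every $\phi$.
\item[(ii)] $\liminf_n H(\ff^n)\ge H(\ff)$. If $\ff^n\to\ff$ in norm, then
$H(\ff^n)\to H(\ff)$.
\end{itemize}
\end{lmm}

\begin{lmm}[Types]\label{lem:types}
Put $\varepsilon_n:=ck(1+\log n)/n$, so that $\varepsilon_n\to0$.
\begin{itemize}
\item[(i)] $|\Tn|\le e^{n\varepsilon_n}$, and
$\big|\frac1n\log\P(\tau(\bX)=\sigma)+H(\sigma)\big|\le\varepsilon_n$ for all
$\sigma\in\Tn$.
\item[(ii)] Every $\ff\in\Fc$ is the limit in norm of a sequence of types
$\sigma_n\in\Tn$.
\item[(iii)] $\ff^{\bx^n}-\tau(\bx^n)\wto0$ for every sequence of colorings
$\bx^n\in[c]^n$.
\end{itemize}
\end{lmm}

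\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G:=G_{W_\infty,\phi}$. By \eqref{eq:encode} and Lemma~\ref{lem:cut},
\[
\max_{\bx\in[c]^n}|N_n(\bx)-G(\ff^{\bx})|\le C\cut{W_{Q_n}-W_\infty}\to0 .
\]
Together with Lemmas~\ref{lem:types}(iii) and~\ref{lem:cont}(i), this shows that
for colorings $\bx^n\in[c]^n$, along any subsequence,
\begin{equation}\label{eq:key}
\tau(\bx^n)\wto\ff\quad\Longrightarrow\quad N_n(\bx^n)\to G(\ff).
\end{equation}

Given $F:\R\to[-\infty,\infty)$, set
\[
\Lambda_n:=\frac1n\log\E\,e^{nF(N_n(\bX))},\qquad
\Psi_n(\bx):=F(N_n(\bx))-H(\tau(\bx)),\qquad
\Psi(\ff):=F(G(\ff))-H(\ff).
\]
Split the expectation according to the type of $\bX$. The resulting sum is at
least any one of its terms, and at most $|\Tn|$ times the largest. So
Lemma~\ref{lem:types}(i) gives, for every $\sigma\in\Tn$,
\begin{equation}\label{eq:sandwich}
\min_{\bx:\,\tau(\bx)=\sigma}\Psi_n(\bx)-\varepsilon_n
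\ \le\ \Lambda_n\ \le\ \max_{\bx\in[c]^n}\Psi_n(\bx)+2\varepsilon_n .
\end{equation}

Suppose $F$ is lower semicontinuous. Given $\ff\in\Fc$, take types
$\sigma_n\to\ff$ as in Lemma~\ref{lem:types}(ii), and let $\bx^n$ attain the
minimum in \eqref{eq:sandwich} for $\sigma=\sigma_n$. Then
$N_n(\bx^n)\to G(\ff)$ by \eqref{eq:key}, and $H(\sigma_n)\to H(\ff)$ by
Lemma~\ref{lem:cont}(ii). Hence $\liminf_n\Psi_n(\bx^n)\ge\Psi(\ff)$. As $\ff$
was arbitrary,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\Lambda_n\ge\sup_{\Fc}\Psi .
\end{equation}

Suppose $F$ is upper semicontinuous. Let $\bx^n$ attain the maximum in
\eqref{eq:sandwich}. By (WC), there is a subsequence along which $\Lambda_n$
tends to its upper limit and $\tau(\bx^n)\wto\ff^*$ for some $\ff^*\in\Fc$. Along
it, $N_n(\bx^n)\to G(\ff^*)$ by \eqref{eq:key}, and
$\liminf H(\tau(\bx^n))\ge H(\ff^*)$ by Lemma~\ref{lem:cont}(ii). Hence
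\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\Lambda_n\le\Psi(\ff^*)\le\sup_{\Fc}\Psi .
\end{equation}

It remains to choose $F$.
\begin{itemize}
\item[(i)] Take $F=\log\mathbf 1_A$. Then
$\Lambda_n=\frac1n\log\P(N_n(\bX)\in A)$ and $\sup\Psi=-\inf_AJ$. This $F$ is
lower semicontinuous for open $A$ and upper semicontinuous for closed $A$. So
\eqref{eq:lower} applied to $A^\circ$ and \eqref{eq:upper} applied to
$\overline A$ give the two bounds.

To see that $\{J\le a\}$ is compact, take a sequence $t_n$ in it, and choose
$\ff^n\in\Fc$ with $G(\ff^n)=t_n$ and $H(\ff^n)\le a+1/n$. By (WC),
$\ff^n\wto\ff\in\Fc$ along a subsequence. By Lemma~\ref{lem:cont}, we have
$t_n\to G(\ff)$ along it, and $J(G(\ff))\le H(\ff)\le a$.

\item[(ii)] Take $F(t)=\beta t$. Both \eqref{eq:lower} and \eqref{eq:upper}
apply, so $\Lambda_n\to\sup\Psi=\Psi(\ff^*)$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proofs for the Auxiliary Results}\label{sec:aux}

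\begin{proof}[Proof of Lemma~\ref{lem:cont}]
(i) The energy is linear in $W$, and $|G_{W,\phi}|\le\|\phi\|_\infty\|W\|_1$ on
$\Fc$. Indicators of boxes $A_1\times\cdots\times A_v$ span a dense subspace of
$L^1([0,1]^v)$, so it suffices to treat such $W$. In that case $G_{W,\phi}(\ff)$
is a polynomial in the weakly continuous quantities $\int_{A_a}f_r$.

(ii) The function $y\mapsto\sum_ry_r\log(y_r/\mu_r)$ is bounded, continuous and
convex on probability vectors. So $H$ is convex, and it is norm-continuous by
bounded convergence. Each set $\{H\le a\}$ is therefore bounded, closed and
convex. By (WC) it contains the weak limits of its sequences, which is the
claimed lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
(i) Specifying a type $\sigma$ amounts to specifying, for all $j$ and $r$, the
number $m_{jr}$ of elements of $B_j$ with color $r$. Thus
$|\Tn|\le(n+1)^{ck}\le e^{n\varepsilon_n}$, and
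\[
\P(\tau(\bX)=\sigma)=\prod_{j=1}^k\Big(m_j!\prod_{r=1}^c
\frac{\mu_r^{m_{jr}}}{m_{jr}!}\Big),
\qquad
nH(\sigma)=\sum_{j,r}m_{jr}\log\frac{m_{jr}}{m_j\mu_r}.
\]
Write $\log m!=m\log m-m+\delta(m)$. Then $\delta(0)=0$, and comparing $\log m!$
with $\int_1^m\log t\,dt$ gives $1\le\delta(m)\le1+\log m$ for $m\ge1$. Since
$\sum_rm_{jr}=m_j$,
\[
\log\P(\tau(\bX)=\sigma)+nH(\sigma)=\sum_j\delta(m_j)-\sum_{j,r}\delta(m_{jr}).
\]
Both sums on the right lie in $[0,n\varepsilon_n]$, which proves (i).

For the other two parts, note that $\|P_n\bg-\bg\|_2\to0$ for every
$\bg\in L^2$. This holds for continuous $\bg$ because each $I_j$ has length at
most $2/k$. It extends by density because $\|P_n\|\le1$.

(ii) On $I_j$, the function $P_n\ff$ equals a probability vector
$(p_{j1},\ldots,p_{jc})$. For each $r<c$, give color $r$ to
$\lfloor m_jp_{jr}\rfloor$ elements of $B_j$, and give color $c$ to the rest.
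Since $m_j\ge k$, each coordinate of the resulting type $\sigma_n$ is uniformly
within $c/k$ of that of $P_n\ff$. Hence $\sigma_n\to\ff$ in norm.

(iii) Since $P_n$ is self-adjoint and $\|\ff^{\bx^n}\|_2=1$, every $\bg\in L^2$
satisfies
\[
|\langle\ff^{\bx^n}-P_n\ff^{\bx^n},\bg\rangle|
=|\langle\ff^{\bx^n},\bg-P_n\bg\rangle|\le\|\bg-P_n\bg\|_2\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $g:[0,1]\to[0,1]$. By Lemma~\ref{lem:types}(ii) and (iii), there are
colorings with $\ff^{\bx^n}\wto(g,1-g,0,\ldots,0)$. The first coordinate of
$\ff^{\bx^n}$ is the indicator of a set $S_n$. Lemma~\ref{lem:cont}(i), with the
indicator of $(1,\ldots,1)$ in place of $\phi$, gives
\begin{equation}\label{eq:diag}
|W[g,\ldots,g]|=\lim_{n\to\infty}\Big|\int_{S_n^v}W\Big|\le\cut{W}.
\end{equation}

Now fix $\ff\in\Fc$, and consider the polynomial
\[
p(\bz):=W[\bz\cdot\ff,\ldots,\bz\cdot\ff],\qquad\bz\in\R^c,
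\]
where $\bz\cdot\ff=\sum_rz_rf_r$. For $\bz\in[0,1]^c$ we have
$0\le\bz\cdot\ff\le1$, so $\sup_{[0,1]^c}|p|\le\cut{W}$ by \eqref{eq:diag}. Each
of the $v$ arguments of $W$ is linear in $\bz$, so the product rule and the
symmetry of $W$ give
$\partial_{r_1}\cdots\partial_{r_v}p=v!\,W[f_{r_1},\ldots,f_{r_v}]$. Therefore
\[
G_{W,\phi}(\ff)=L(p),\qquad\text{where}\quad
L(q):=\frac1{v!}\sum_{r_1,\ldots,r_v\in[c]}\phi(r_1,\ldots,r_v)\,
\partial_{r_1}\cdots\partial_{r_v}q(0).
\]
The linear functional $L$ depends only on $c$, $v$ and $\phi$. It acts on the
finite-dimensional space of polynomials of degree at most $v$ in $c$ variables,
on which $\sup_{[0,1]^c}|q|$ is a norm. Hence $L$ has a finite operator norm $C$,
and $|G_{W,\phi}(\ff)|\le C\sup_{[0,1]^c}|p|\le C\cut{W}$.
\end{proof}

\end{document}
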